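\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}[section]
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Layered media]{Carleman estimates and null controllability for layered media with measurable conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study divergence form operators whose coefficients are the product of a Lipschitz matrix and a merely measurable scalar function of one curvilinear variable. We prove a Carleman estimate and uniqueness in the Cauchy problem across compact layers, in every dimension. For laminates of anisotropic materials, we show that this uniqueness holds for all measurable arrangements if and only if the materials induce the same conformal structure on the layers. We deduce a spectral inequality and null controllability of the heat equation from a neighborhood of one layer, or from any open set on which the coefficients are Lipschitz. The constants do not depend on the variation or on any modulus of continuity of the rough factor.
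\end{abstract}

\maketitle

\section{Introduction}

We consider the controlled heat equation
\begin{equation}\label{heat}
\left\{
\begin{aligned}
\partial_s y-\cL y&=1_\omega f &&\text{in }(0,T)\times\Omega,\\
y&=0 &&\text{on }(0,T)\times\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega$ is a bounded domain of dimension $d\ge2$, the set $\omega\subset\Omega$ is open, and
$$
\cL u=D_i(a^{ij}D_ju)
$$
has a real, symmetric, uniformly elliptic matrix $A=(a^{ij})$. The equation is \emph{null controllable} if every initial state in $L^2(\Omega)$ can be driven to zero at time $T$. This property holds for regular coefficients \cite{FI,LR}. It implies that no eigenfunction of $\cL$ vanishes in $\omega$. For $d\ge3$ it therefore fails for general bounded measurable coefficients, and even for H\"older continuous ones \cite{Fi}; see also the earlier counterexamples to unique continuation in \cite{KM,Pl}. In one dimension, by contrast, measurability suffices \cite{AE}.

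The question addressed here is whether the one-dimensional result survives in a layered medium that also varies along the layers. Our model is
\begin{equation}\label{model}
A(x)=\gamma(\rho(x))B(x),
\end{equation}
where the level sets of the $C^2$ function $\rho$ are the layers, $B$ is a Lipschitz matrix depending on all variables, and $\gamma$ is measurable and lies between two positive constants. Variables do not separate for such an operator.

Part \ref{P1} concerns the Cauchy problem. We prove a Carleman estimate for a class of coefficients containing \eqref{model} (Theorem \ref{Carl}), and derive uniqueness across compact layers (Theorem \ref{Uniq}). We then determine exactly which families of constant matrices can be laminated in an arbitrary measurable way without losing uniqueness (Theorem \ref{Dich}).

Part \ref{P2} concerns \eqref{heat}. Suppose that the layers are compact and that $\gamma$ is Lipschitz near the critical values of $\rho$, if there are any. Suppose also that $\omega$ contains a layer or meets a region where $\gamma(\rho)$ is Lipschitz. We prove that
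$$
\|u\|_{L^2(\Omega)}\le e^{C\Lambda^{2/3}\log\Lambda}\|u\|_{L^2(\omega)}
$$
for sums of eigenfunctions with eigenvalues at most $\Lambda$, and that \eqref{heat} is null controllable in any time (Theorems \ref{Spec} and \ref{Cont}). In particular, a shell of isotropic layers cannot shield a region from the control, however the layers are arranged.

We recall the closest earlier results. Coefficients that jump across an isolated interface were treated by Doubova--Osses--Puel \cite{DOP} under a monotonicity condition, and by Le Rousseau--Robbiano \cite{LRR1,LRR2} without it. Anisotropic jumps were treated by Le Rousseau--Lerner \cite{LRL}, and piecewise Lipschitz coefficients by Di Cristo--Francini--Lin--Vessella--Wang \cite{DFLVW}. Benabdallah--Dermenjian--Le Rousseau \cite{BDL} proved null controllability for separable stratified operators in a cylinder. Their normal conductivity has bounded variation and is $C^1$ on an interval of layers meeting $\omega$. For scalar conductivities without any layered structure, unique continuation has recently been proved in the class $C^{1/2}$ \cite{Half}. For $d\ge3$ the sharp condition on a concave modulus of continuity $\varpi$ is $\int_0^1\varpi(r)^{-2}\,dr=\infty$; see the account in the introduction of \cite{Bord}. To our knowledge, neither uniqueness across the layers nor null controllability was known for \eqref{model} with measurable $\gamma$ when $d\ge3$, even for smooth $B$.

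The proof of the Carleman estimate starts by freezing the coefficients along the layers, following H\"ormander \cite[Chapter VIII]{Ho} and \cite{DFLVW}. For the equation $\cL u=\dv F+f$ we use the unknowns $u$ and $U=a^{1j}D_ju-F_1$, so that the rough factor is never differentiated. This combination is familiar from the regularity theory of laminates \cite{CKV,CD,Do}. As in \cite{LRL}, the frozen equation splits into two first order equations. Here the growth rates of their solutions are not close to the roots of the symbol, and they depend on the microstructure at the scale of the wavelength. The main point is to take as weight \emph{a solution of the same rough ordinary differential equation}, with a slowly increasing frequency. Sturm comparison then shows that, up to a harmless error, the growth rate of the weight crosses that of each Fourier mode at most once, and in the favorable direction.

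We do not prove unique continuation from an arbitrary small ball lying inside the rough region, and we do not know whether the exponent $2/3$ can be lowered.

Sections \ref{S2}--\ref{S4} contain the statements, lemmas, and proofs of Part \ref{P1}. Sections \ref{S5}--\ref{S7} do the same for Part \ref{P2}. A local bound for powers of $\cL$ is proved in the Appendix.

\part{The Cauchy problem}\label{P1}

\section{Main results}\label{S2}

Points are written as $x=(x_1,x')=(t,x')$. Let $\cO$ be a ball in $\bR^{d-1}$ or the torus $\bT^{d-1}=(\bR/2\pi\mathbb Z)^{d-1}$, and put $Q_R=(-R,R)\times\cO$. The matrix $A$ is real, symmetric, and measurable, and for some $\lambda\in(0,1]$,
\begin{equation}\label{ell}
\lambda|\xi|^2\le A\xi\cdot\xi\le\lambda^{-1}|\xi|^2,\qquad \xi\in\bR^d.
\end{equation}
Completing the square, we write
\begin{equation}\label{schur}
A\xi\cdot\xi=a\,(\xi_1+b\cdot\xi')^2+S\xi'\cdot\xi'.
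\end{equation}
Thus $a=a^{11}$, $b^j=a^{1j}/a^{11}$ for $j\ge2$, and $S$ is the Schur complement of $a^{11}$. The number $a$ and the eigenvalues of $S$ lie in $[\lambda,\lambda^{-1}]$, and $|b|\le\lambda^{-2}$. The matrix $S^{-1}$ is the metric induced by $A^{-1}$ on the layers $\{x_1=\text{const}\}$.

\begin{definition}\label{D1}
We say that $A$ is \emph{conformally layered} in $Q_R$, with constant $K$, if the following hold.
\begin{enumerate}[$(i)$]
\item $|A(t,x')-A(t,y')|\le K|x'-y'|$ for all $t$, $x'$, and $y'$.
\item We have
$$
a(x)=\alpha(t)c(x),\qquad S(x)=\mu(t)G(x),
$$
where $\alpha,\mu:(-R,R)\to[\lambda,\lambda^{-1}]$ are measurable, and $c$ and $G$ are Lipschitz in $Q_R$ with constant $K$.
\end{enumerate}
\end{definition}

No regularity in $t$ is required of $\alpha$, $\mu$, or $b$. The matrix $\gamma(t)B(x)$ is conformally layered with $\alpha=\mu=\gamma$.

Given $N\ge2/R$ and $\tau>0$, set $\sigma(t)=\tau e^{Nt}$ and define $m_0$ and $\Phi$ on $[-2/N,2/N]$ by
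\begin{equation}\label{weight}
m_0'=\mu\sigma^2-\frac{m_0^2}{\alpha},\quad m_0(-2/N)=\tau,
\qquad \Phi(t)=\int_0^t\frac{m_0}{\alpha}.
\end{equation}
Then $\phi=e^\Phi$ solves $(\alpha\phi')'=\mu\sigma^2\phi$. By Lemma \ref{Ric} below, $\Phi$ is well defined and
\begin{equation}\label{slope}
c_0\tau\le\Phi'\le\tau/c_0,\qquad c_0=\lambda^2e^{-2}.
\end{equation}
Note that $\Phi$ depends only on $\alpha$, $\mu$, $N$, and $\tau$.

\begin{theorem}\label{Carl}
There exist $N_0,C\ge1$, depending only on $d$, $\lambda$, and $K$, with the following property. Let $A$ be conformally layered in $Q_R$, and let $\tau\ge N\ge\max\{N_0,2/R\}$. Suppose that $u\in H^1$ and $F,f\in L^2$ have compact support in $Q_{1/N}$ and satisfy $\cL u=\dv F+f$. Then
\begin{equation}\label{carl}
\sqrt{N\tau}\,\big\|e^\Phi(|Du|+\tau|u|)\big\|_{L^2}
\le C\big(\tau\|e^\Phi F\|_{L^2}+\|e^\Phi f\|_{L^2}\big).
\end{equation}
\end{theorem}

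\begin{theorem}\label{Uniq}
Let $A$ be conformally layered in $Q_R$. Suppose that $u\in H^1_{\rm loc}(Q_R)$, $\cL u\in L^2_{\rm loc}(Q_R)$, and
\begin{equation}\label{ineq}
|\cL u|\le M(|u|+|Du|)
\end{equation}
for some constant $M$. Let $t_*\in(-R,R)$. If $\supp u\cap\{x_1\ge t_*\}$ is a compact subset of $Q_R$, then it is empty.
\end{theorem}

In particular, \eqref{ineq} has no nonzero compactly supported solution. When $\cO=\bT^{d-1}$, a solution that vanishes on one side of a layer vanishes everywhere. The next theorem shows that the structure imposed on $S$ cannot be relaxed for laminates.

\begin{theorem}\label{Dich}
Let $\cK$ be a nonempty set of constant symmetric matrices satisfying \eqref{ell}. The following are equivalent.
\begin{enumerate}[$(a)$]
\item The Schur complements of the matrices in $\cK$ are scalar multiples of one another.
\item For every measurable $A=A(x_1)$ with values in $\cK$, every solution $u\in H^1((-1,1)\times\bT^{d-1})$ of \eqref{ineq} that vanishes for $x_1>0$ is identically zero.
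\end{enumerate}
\end{theorem}

\section{Preliminary lemmas}\label{S3}

The coefficients in this section are conformally layered and depend only on $t$. We put $J=(-1/N,1/N)$ and assume that $\tau\ge N\ge\max\{1,2/R\}$.

\begin{notation}
In Part \ref{P1}, $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Unless stated otherwise, $C$ and the small positive constants $c_1,c_2,\dots$ depend only on $d$, $\lambda$, and $K$. They never depend on $N$ or $\tau$. Norms without a subscript are $L^2$ norms.
\end{notation}

\begin{lemma}\label{Ric}
Let $a$ and $\zeta$ be measurable on $[t_1,t_2]$, with $\lambda\le a\le\lambda^{-1}$ and $p^2\le a\zeta\le q^2$, where $0<p\le q$. If $m(t_1)\in[p,q]$, then the solution of $m'=\zeta-m^2/a$ exists on $[t_1,t_2]$ and takes values in $[p,q]$.
\end{lemma}

\begin{proof}
A local absolutely continuous solution exists by Carath\'eodory's theorem. Almost everywhere, $m'>0$ where $0<m<p$, and $m'<0$ where $m>q$. Hence $m$ cannot leave $[p,q]$.
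\end{proof}

\begin{lemma}\label{First}
Let $v\in H^1_0(J;\mathbb C)$ satisfy $v'=(r-i\beta)v+h$, where $r$ and $\beta$ are real and bounded.
\begin{enumerate}[$(a)$]
\item If $r\ge\nu>0$ in $J$, or $r\le-\nu<0$ in $J$, then $\|v\|\le\nu^{-1}\|h\|$.
\item If there is $t_0\in\overline J$ such that
\begin{equation}\label{cross}
\operatorname{sgn}(t-t_0)\,r(t)\ge c_1N\tau|t-t_0|-CN\quad\text{for a.e. }t\in J,
\end{equation}
then $\|v\|\lesssim(N\tau)^{-1/2}\|h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, multiply the equation by $\bar v$, integrate, and take real parts.

For $(b)$, let $t_0\le t\le s\le1/N$. Since $N(s-t)\le2$, we get from \eqref{cross} that
$$
\int_t^sr\ge\tfrac12c_1N\tau(s-t)^2-2C.
$$
Integrating the equation from the right endpoint gives
$$
|v(t)|\le\int_t^{1/N}e^{-\int_t^sr}|h(s)|\,ds
\lesssim\int_Je^{-c_1N\tau(s-t)^2/2}|h(s)|\,ds.
$$
For $t\le t_0$, integrating from the left endpoint gives the same final bound. Young's convolution inequality finishes the proof.
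\end{proof}

For $\xi\in\bR^{d-1}\setminus\{0\}$, put $\zeta(t)=S(t)\xi\cdot\xi$. Define $m$ and $\tilde m$ on $[-2/N,2/N]$ by
\begin{equation}\label{mm}
\begin{aligned}
m'&=\zeta-m^2/a, &\quad m(-2/N)&=|\xi|,\\
-\tilde m'&=\zeta-\tilde m^2/a, &\quad \tilde m(2/N)&=|\xi|.
\end{aligned}
\end{equation}
Lemma \ref{Ric}, applied in both directions, gives
\begin{equation}\label{mbound}
\lambda|\xi|\le m,\tilde m\le\lambda^{-1}|\xi|.
\end{equation}
We fix $\delta=c_0\lambda^2/2$. The following lemma compares the growth rate $m/a$ of a Fourier mode with that of the weight.

\begin{lemma}\label{Comp}
There is $N_1=N_1(\lambda,K)$ such that, if $N\ge N_1$ and $\delta\tau\le|\xi|\le\tau/\delta$, then $r=\Phi'-m/a$ satisfies \eqref{cross} for some $t_0\in\overline J$.
\end{lemma}

\begin{proof}
Set
$$
n=\frac mc,\qquad k=\Big(\frac{G\xi\cdot\xi}{c}\Big)^{1/2},\qquad z=m_0-n.
$$
Then $r=z/\alpha$, and $m_0$, $n$, $k$, $\sigma$ are all comparable to $\tau$ on $[-2/N,2/N]$. Since $c$ and $G$ are Lipschitz, $|k'|\lesssim k$. By \eqref{mm} and Definition \ref{D1},
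$$
n'=\mu k^2-\frac{n^2}{\alpha}-\frac{c'}{c}\,n.
$$
The rough functions $\alpha$ and $\mu$ enter this equation exactly as they enter \eqref{weight}. Subtracting, we find that
$$
z'+Pz=\mu(\sigma^2-k^2)+\frac{c'}{c}\,n,\qquad P=\frac{m_0+n}{\alpha}\approx\tau.
$$
Let $E(s,t)=\exp(-\int_s^tP)$. For $t\in J$ we have
$$
z(t)=E(-2/N,t)\,z(-2/N)+\int_{-2/N}^tE(s,t)\Big(\mu(\sigma^2-k^2)+\frac{c'}{c}\,n\Big)(s)\,ds.
$$
The first term is bounded by $C\tau e^{-c_2\tau/N}\lesssim N$. The contribution of $c'n/c$ is $O(1)$. The function $\sigma^2-k^2$ is Lipschitz with constant $CN\tau^2$, and $\int_{-2/N}^tE(s,t)(t-s)\,ds\lesssim\tau^{-2}$. Hence replacing its value at $s$ by its value at $t$ produces an error $O(N)$. We conclude that
$$
z(t)=w(t)\big(\sigma(t)^2-k(t)^2\big)+O(N),\qquad
w(t)=\int_{-2/N}^tE(s,t)\mu(s)\,ds.
$$
Because $t+2/N\ge1/N\ge1/\tau$, we have $w\approx\tau^{-1}$. With $\ell=\log(\sigma/k)$, it follows that
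$$
r(t)=p(t)\ell(t)+O(N),\qquad p\approx\tau.
$$
If $N_1$ is large, then $\ell'=N-k'/k\ge N/2$. Let $t_0$ minimize $|\ell|$ on $\overline J$. Then $\operatorname{sgn}(t-t_0)\ell(t)\ge N|t-t_0|/2$ in $J$, and \eqref{cross} follows.
\end{proof}

\begin{lemma}\label{Frozen}
Let $N\ge N_1$. Then \eqref{carl} holds whenever $u\in H^1$ and $F,f\in L^2$ have compact support in $J\times\bR^{d-1}$ and $\cL u=\dv F+f$.
\end{lemma}

\begin{proof}
Write $F=(F_1,F')$ and $U=a(D_1u+b\cdot D_{x'}u)-F_1$. By \eqref{schur}, the equation reads
$$
D_1U+\dv_{x'}\big(b(U+F_1)+SD_{x'}u\big)=\dv_{x'}F'+f.
$$
Take the Fourier transform in $x'$ and put $\beta=b\cdot\xi$. We obtain
\begin{equation}\label{sys}
\hat u'+i\beta\hat u=\frac{\hat U+\hat F_1}{a},\qquad
\hat U'+i\beta\hat U=\zeta\hat u+g,
\end{equation}
where $g=\hat f+i\xi\cdot\hat F'-i\beta\hat F_1$. In particular, $\hat u(\cdot,\xi)$ and $\hat U(\cdot,\xi)$ belong to $H^1_0(J)$ for a.e.\ $\xi$. We claim that, with norms in $L^2(J)$,
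\begin{equation}\label{oned}
(\tau+|\xi|)\|e^\Phi\hat u\|+\|e^\Phi\hat U\|
\lesssim\Big(\frac\tau N\Big)^{1/2}\Big(\|e^\Phi\hat F_1\|+\frac{\|e^\Phi g\|}{\tau+|\xi|}\Big).
\end{equation}
There are two cases.

\begin{enumerate}[i.]
\item $|\xi|\le\delta\tau$. The vector $Y=e^\Phi(\delta\tau\hat u,\hat U)^\top$ satisfies
$$
Y'=(\Phi'-i\beta)Y+
\begin{pmatrix}0&\delta\tau/a\\ \zeta/(\delta\tau)&0\end{pmatrix}Y
+e^\Phi\begin{pmatrix}\delta\tau\hat F_1/a\\ g\end{pmatrix}.
$$
The matrix has norm at most $\delta\tau/\lambda\le c_0\tau/2$. Multiplying by $\overline Y$, integrating, and using \eqref{slope}, we get $\tau\|Y\|\lesssim\tau\|e^\Phi\hat F_1\|+\|e^\Phi g\|$. This implies \eqref{oned}, since $\tau\ge N$.

\item $|\xi|>\delta\tau$. Define
$$
v=e^\Phi(\hat U-m\hat u),\qquad \tilde v=e^\Phi(\hat U+\tilde m\hat u).
$$
By \eqref{mm} and \eqref{sys}, these functions satisfy the decoupled equations
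\begin{align*}
v'&=(\Phi'-m/a-i\beta)v+e^\Phi(g-m\hat F_1/a),\\
\tilde v'&=(\Phi'+\tilde m/a-i\beta)\tilde v+e^\Phi(g+\tilde m\hat F_1/a).
\end{align*}
Since $\Phi'+\tilde m/a\ge\lambda^2|\xi|$, Lemma \ref{First} $(a)$ applies to $\tilde v$. If $|\xi|\ge\tau/\delta$, then $\Phi'-m/a\le-\lambda^2|\xi|/2$, and it applies to $v$ as well. If $|\xi|<\tau/\delta$, we estimate $v$ by Lemmas \ref{Comp} and \ref{First} $(b)$. In each case, $\|v\|+\|\tilde v\|$ is bounded by a constant times the right-hand side of \eqref{oned}. Finally,
$$
e^\Phi\hat u=\frac{\tilde v-v}{m+\tilde m},\qquad
e^\Phi\hat U=\frac{\tilde mv+m\tilde v}{m+\tilde m},
$$
so \eqref{oned} follows from \eqref{mbound}.
\end{enumerate}

We have $|g|\lesssim|\hat f|+|\xi||\hat F|$ and $|Du|\lesssim|U|+|F_1|+|D_{x'}u|$. Squaring \eqref{oned}, integrating in $\xi$, and using Plancherel's theorem, we obtain \eqref{carl}.
\end{proof}

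\section{Proof of Theorems \ref{Carl}, \ref{Uniq}, and \ref{Dich}}\label{S4}

We shall use repeatedly that, if $\cL u=\dv F+f$ and $\chi$ is Lipschitz, then
\begin{equation}\label{cut}
\cL(\chi u)=\dv(\chi F+uAD\chi)+\chi f+(ADu-F)\cdot D\chi.
\end{equation}

\subsection{Proof of Theorem \ref{Carl}}
Take a smooth partition of unity $\{\chi_j(x')\}$ whose supports have diameter at most $\tau^{-1/2}$ and bounded overlap, with $|D\chi_j|\lesssim\tau^{1/2}$. For each $j$ with $\chi_ju\not\equiv0$, choose $x_j'\in\cO\cap\supp\chi_j$ and put $A_j(t)=A(t,x_j')$. This matrix is conformally layered with the same $\alpha$ and $\mu$ as $A$. Hence the weight $\Phi$ is the same for all $j$.

Let $u_j=\chi_ju$. On the torus, we regard $u_j$ as a compactly supported function on $J\times\bR^{d-1}$. By \eqref{cut}, we have $\dv(A_jDu_j)=\dv F_j+f_j$, where
$$
F_j=\chi_jF+uAD\chi_j+(A_j-A)Du_j,\qquad f_j=\chi_jf+(ADu-F)\cdot D\chi_j.
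$$
These functions vanish outside $J\times\supp\chi_j$, and on that set $|A_j-A|\le K\tau^{-1/2}$. With $\cU=|Du|+\tau|u|$, it follows that
$$
\tau|F_j|+|f_j|\lesssim\tau|F|+|f|+\tau^{1/2}\cU.
$$
Apply Lemma \ref{Frozen} to each $u_j$, square, and sum. This gives
$$
\sqrt{N\tau}\,\|e^\Phi\cU\|\le C\big(\tau\|e^\Phi F\|+\|e^\Phi f\|\big)+C\sqrt\tau\,\|e^\Phi\cU\|.
$$
The last term is absorbed if $N\ge N_0:=\max\{1,N_1,4C^2\}$. \qed

\subsection{Proof of Theorem \ref{Uniq}}
Suppose that the set in question is nonempty. Then $x_1$ attains a maximum on it. After a translation and a decrease of $R$, we may assume that $\supp u\subset\{x_1\le0\}$ and that $Z=\supp u\cap\{x_1=0\}$ is compact and nonempty.

Fix $N\ge\max\{N_0,2/R\}$, and take $\chi\in C_0^\infty(Q_{1/N})$ equal to $1$ near $Z$. The compact set $\supp u\cap\supp D\chi$ lies in $\{x_1\le-2\nu\}$ for some $\nu\in(0,1/(2N))$. Apply Theorem \ref{Carl} to $\chi u$, using \eqref{cut} with $F=0$ and $f=\cL u$. By \eqref{ineq},
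$$
|\chi\cL u|\le M\big(|\chi u|+|D(\chi u)|+|u||D\chi|\big),
$$
and the first two terms are absorbed for large $\tau$. Hence
$$
e^{\Phi(-\nu)}\|\chi u\|_{L^2(\{x_1>-\nu\})}\le C_u\,e^{\Phi(-2\nu)},
$$
where $C_u$ is independent of $\tau$. By \eqref{slope}, $\Phi(-\nu)-\Phi(-2\nu)\ge c_0\nu\tau$. Letting $\tau\to\infty$, we see that $u$ vanishes near $Z$, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{Dich}}
Assume $(a)$. Then $A$ is conformally layered, with $\lambda^2$ in place of $\lambda$, with $\alpha=a$ and $c=1$, and with $G$ equal to one of the Schur complements. If $u$ vanishes for $x_1>0$, then $\supp u\cap\{x_1\ge t_*\}$ is compact for every $t_*\in(-1,1)$. Theorem \ref{Uniq} gives $(b)$.

Now assume that $(a)$ fails. We construct a counterexample by the mode switching method of Pli\'s \cite{Pl}. Let $A_1,A_2\in\cK$ have nonproportional Schur complements $S_1,S_2$. Constants in this proof may depend on these two matrices. Put
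$$
k_i(\xi)=(S_i\xi\cdot\xi/a_i)^{1/2},\qquad i=1,2.
$$
The ratio $k_1/k_2$ is not constant. By homogeneity, there are nonzero $\xi$ and $\xi^*$ with
$$
k_1(\xi)>k_1(\xi^*),\qquad k_2(\xi)<k_2(\xi^*).
$$
These conditions are open and are preserved by a common dilation, so we may take $\xi,\xi^*\in\mathbb Z^{d-1}$.

Let $n_0$ be large. For $n\ge n_0$, let $t_n=-1/n$ and $I_n=[t_n,t_{n+1})$, and let $s_n$ be the midpoint of $I_n$. Set
$$
(A|_{I_n},\xi_n)=
\begin{cases}
(A_1,n^3\xi)&\text{for odd }n,\\
(A_2,n^3\xi^*)&\text{for even }n.
\end{cases}
$$
On $(-1,t_{n_0})$ let $A$ have the same value as on $I_{n_0}$, and on $[0,1)$ let $A=A_1$.

Let $\phi_n$ be a positive solution of $(a\phi')'=(S\xi_n\cdot\xi_n)\phi$ on $I_{n-1}\cup I_n$ which is a decreasing exponential on $I_n$. For $n=n_0$ we read $I_{n_0-1}=(-1,t_{n_0})$. On $I_{n-1}$ we have
$$
\phi_n(t)=\phi_n(t_n)\big(\cosh(k(t_n-t))+\varsigma\sinh(k(t_n-t))\big)\approx\phi_n(t_n)e^{k(t_n-t)}.
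$$
Here $k=k_i(\xi_n)$ for the material $A_i$ occupying $I_{n-1}$, and $\varsigma\approx1$ is determined by the continuity of $a\phi_n'$. Also $|\phi_n'|\lesssim n^3\phi_n$. Normalize inductively by $\phi_{n+1}(s_n)=\phi_n(s_n)$. By the choice of $\xi$ and $\xi^*$, for large $n_0$ we have
\begin{equation}\label{ratio}
\phi_{n+1}/\phi_n\approx e^{d_n(t-s_n)}\quad\text{on }I_n,\qquad d_n\approx n^3.
\end{equation}
Since $|I_n|\approx n^{-2}$, we also have $\phi_n(s_n)\le Ce^{-c_3n}\phi_{n-1}(s_{n-1})$ and $\sup\phi_n\le e^{Cn}\phi_n(s_n)$ for $n>n_0$. Thus $\sup\phi_n=O(e^{-c_4n^2})$.

The functions
$$
u_n=\phi_n(t)\cos\Big(\xi_n\cdot\Big(x'-\int_0^tb\Big)\Big)
$$
satisfy $\cL u_n=0$ and $|u_n|+|D_{x'}u_n|\ge\phi_n$. Choose cutoff functions $\chi_n(t)$ supported in the interior of $I_{n-1}\cup I_n$, equal to $1$ outside the first quarter of $I_{n-1}$ and the last quarter of $I_n$, and with $|\chi_n'|\lesssim n^2$ and $|\chi_n''|\lesssim n^4$. For $n=n_0$ we do not cut off on the left. Let $u=\sum_{n\ge n_0}\chi_nu_n$.

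On $I_n$ only the terms $n$ and $n+1$ are present, and $\cL u=0$ on the middle half of $I_n$. On the last quarter, $\chi_{n+1}=1$, and \eqref{ratio} gives $\phi_n\lesssim e^{-c_5n}\phi_{n+1}$. Hence, for large $n_0$,
$$
|\cL u|\le Cn^5\phi_n\le\phi_{n+1}-Cn^3\phi_n\le|u|+|Du|
$$
there. The same argument applies on the first quarter, with the two indices exchanged. As $t\uparrow0$, both $u$ and $Du$ tend to zero uniformly. Therefore $u$, extended by zero to $t\ge0$, is a nonzero Lipschitz solution of \eqref{ineq} with $M=1$. Thus $(b)$ fails. \qed

\part{Spectral inequality and null controllability}\label{P2}

\section{Main results}\label{S5}

Let $\overline\Omega$ be a compact connected smooth manifold of dimension $d\ge2$, with interior $\Omega$ and possibly empty boundary. We equip it with a Lipschitz Riemannian metric. A smooth bounded domain in $\bR^d$ is the basic example.

Let $B$ be a Lipschitz field of symmetric positive definite endomorphisms of the tangent bundle of $\overline\Omega$. Let $\rho\in C^2(\overline\Omega)$ be locally constant on $\partial\Omega$ and have no critical points on $\partial\Omega$. A \emph{layer} is a connected component of a level set of $\rho$, and $\Gamma(x)$ denotes the layer through $x$. Each layer either lies in $\Omega$ or is a component of $\partial\Omega$.

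Fix an open set $\cJ\subset\bR$, which may be empty. Let $\cA$ be the class of Borel functions $\gamma:\bR\to[\lambda,\lambda^{-1}]$ whose restriction to $\cJ$ is Lipschitz with constant $K$. For $\gamma\in\cA$ we consider
$$
\cL u=\dv\big(\gamma(\rho)B\nabla u\big)
$$
with the Dirichlet boundary condition. Let $E_\Lambda$ be the span of the eigenfunctions of $-\cL$ with eigenvalues at most $\Lambda$.

\begin{definition}\label{D2}
An open set $\omega\subset\Omega$ is \emph{admissible} if
\begin{enumerate}[$(i)$]
\item $\omega$ contains a layer or meets $\rho^{-1}(\cJ)$, and
\item $\rho^{-1}(\ell)\subset\omega$ for every critical value $\ell$ of $\rho$ outside $\cJ$.
\end{enumerate}
\end{definition}

Condition $(ii)$ is vacuous if all critical values of $\rho$ lie in $\cJ$.

\begin{theorem}\label{Spec}
Let $\omega$ be admissible. There is a constant $C$, independent of $\gamma\in\cA$, such that
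$$
\|u\|_{L^2(\Omega)}\le e^{C\Lambda^{2/3}\log\Lambda}\|u\|_{L^2(\omega)}
\quad\text{for all }\Lambda\ge2\text{ and }u\in E_\Lambda.
$$
\end{theorem}

\begin{theorem}\label{Cont}
Let $\omega$ be admissible and let $\theta>2$. There is a constant $C$, independent of $\gamma\in\cA$, with the following property. For every $T\in(0,1]$ and $y_0\in L^2(\Omega)$, there is a control $f$ with
$$
\|f\|_{L^2((0,T)\times\omega)}\le e^{CT^{-\theta}}\|y_0\|_{L^2(\Omega)}
$$
such that the solution of \eqref{heat} with $y(0)=y_0$ satisfies $y(T)=0$.
\end{theorem}

\begin{remark}
The theorems cover the following situations.
\begin{enumerate}[$(a)$]
\item $\Omega$ is a ball centered at the origin, $A=\gamma(|x|^2)B(x)$ with arbitrary measurable $\gamma$, and $\omega$ is any neighborhood of the origin.
\item The medium is Lipschitz except in finitely many shells consisting of regular level sets of $\rho$, in which $\gamma$ is arbitrary, and $\omega$ is any open set not contained in the closures of these shells.
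\item $\Omega=(0,1)\times\Omega'$, where $\Omega'$ is a smooth bounded domain, and $A=\gamma(x_1)\gamma_0(x)I$ with $\gamma_0$ positive and Lipschitz on $\overline\Omega$. The set $\omega$ either contains a slab $(t_1,t_2)\times\Omega'$ or meets $\cJ\times\Omega'$.
\end{enumerate}
For $(c)$, replace $\Omega'$ by its double, whose metric is Lipschitz in boundary normal coordinates, and extend $\gamma_0$ evenly. The odd extensions of Dirichlet eigenfunctions are eigenfunctions on the doubled cylinder. Theorem \ref{Spec} therefore passes to $\Omega$, and the proof of Theorem \ref{Cont} uses nothing else.
\end{remark}

\section{Preliminary lemmas}\label{S6}

From now on, constants may depend on all the fixed data of Section \ref{S5} and on $\omega$, but not on $\gamma\in\cA$. We abbreviate $\|u\|_V=\|u\|_{L^2(V)}$.

For $\kappa\ge1$, let $\cH_\kappa$ be the set of functions $u=(u_j)_{j\ge0}\in H^1_0(\Omega;\ell^2)$ such that, for some $\gamma\in\cA$,
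\begin{equation}\label{Hk}
|\cL u|\le\kappa^{3/2}|u|\quad\text{in }\Omega.
\end{equation}
Here $\cL$ acts on each component. Testing with $\chi^2u$, we obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\chi\nabla u\|_\Omega\le C_\chi\kappa\|u\|_{\supp\chi}
\end{equation}
for every Lipschitz function $\chi$ on $\overline\Omega$.

Let $\cG$ be the set of points of $\overline\Omega$ that have a relative neighborhood $V$ and constants $C$ and $\vartheta\in(0,1]$ for which
\begin{equation}\label{small}
\|u\|_V\le e^{C\kappa}\|u\|_\omega^{\vartheta}\|u\|_\Omega^{1-\vartheta}
\quad\text{for all }\kappa\ge1\text{ and }u\in\cH_\kappa.
\end{equation}
The set $\cG$ is relatively open and contains $\omega$. Since \eqref{small} remains true when $\vartheta$ is decreased, it holds with $V$ replaced by any compact subset of $\cG$.

\begin{lemma}\label{Shell}
Let $O\subset\overline\Omega$ be relatively open, and let $t\in C^2(O)$ have no critical points. Assume that one of the following holds:
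\begin{enumerate}[$(i)$]
\item $O\subset\Omega$, and $t$ is a proper map of $O$ onto $(-R,R)$;
\item $t$ is a proper map of $O$ onto $[0,R)$, and $\{t=0\}=O\cap\partial\Omega$.
\end{enumerate}
Assume also that $\gamma(\rho)B=\gamma_1(t)B_1$ in $O$, where $\lambda\le\gamma_1\le\lambda^{-1}$ and $B_1$ is locally Lipschitz, uniformly for $\gamma\in\cA$. If $\{t=t_n\}\subset\cG$ for a sequence of values $t_n\to0$ of $t$, then $\{t=0\}\subset\cG$.
\end{lemma}

\begin{proof}
There is nothing to prove if some $t_n$ is zero. Passing to a subsequence and, in case $(i)$, changing the sign of $t$ if necessary, we may assume that $t_n>0$. In case $(ii)$ we extend $\gamma_1$ evenly. Define $\Phi$ by \eqref{weight} with $\alpha=\mu=\gamma_1$.

We first show that, for a fixed large $N$ and all large $\tau$,
\begin{equation}\label{global}
\sqrt\tau\,\big\|e^{\Phi(t)}(|\nabla w|+\tau|w|)\big\|_O
\le C\big(\tau\|e^{\Phi(t)}F\|_O+\|e^{\Phi(t)}f\|_O\big)
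\end{equation}
whenever $w\in H^1_0(\Omega)$ and $F,f\in L^2$ are supported in a compact subset of $\{|t|<1/N\}$ and $\cL w=\dv F+f$.

Cover $\{t=0\}$ by finitely many cylindrical $C^2$ charts whose first coordinate is $t$. In each chart, the equation multiplied by the volume density has coefficient matrix $\gamma_1(t)$ times a Lipschitz matrix. In case $(i)$, Theorem \ref{Carl} therefore gives \eqref{global} for functions supported in one chart.

In case $(ii)$, we reflect across $t=0$ in the chart. We extend $w$, $f$, $F'$, and $b$ oddly, and $F_1$, $a$, and $S$ evenly. The equation holds in the doubled chart. The new matrix is conformally layered, since Definition \ref{D1} allows $b$ to jump. Apply Theorem \ref{Carl} there. Because $\Phi(-t)\le\Phi(t)$ for $t\ge0$, each weighted norm on the doubled chart is at most $\sqrt2$ times the norm on the original half. This again gives \eqref{global} in one chart.

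Finally, take a fixed partition of unity near $\{t=0\}$ subordinate to the charts. For large $N$ it covers $\{|t|\le1/N\}$. By \eqref{cut}, the resulting errors are bounded by $C\|e^\Phi(|\nabla w|+\tau|w|+|F|)\|_O$, which is harmless for large $\tau$. This proves \eqref{global}. By summing squares, it also holds for $\ell^2$-valued functions.

Choose $n$ and $\nu>0$ so that $2\nu<t_n<1/N-2\nu$ and the compact set $E=\{|t-t_n|\le2\nu\}$ lies in $\cG$. Let $\chi\in C_0^\infty((-1/N,t_n+\nu))$ equal $1$ on $[-3/(4N),t_n]$. Given $u\in\cH_\kappa$, apply \eqref{global} to $w=\chi(t)u$. If $\tau\ge C_1\kappa$ with $C_1$ large, the term $\chi\cL u$ is absorbed by \eqref{Hk}, and we get
$$
\|e^\Phi\chi u\|_O\le C\big\|e^\Phi(|u|+|\nabla u|)\big\|_{\{t\in\supp\chi'\}}.
$$
Let $V=\{-1/(2N)<t<t_n\}$, which is a relative neighborhood of $\{t=0\}$. By \eqref{slope} and \eqref{cacc},
$$
\|u\|_V\le C\kappa\big(e^{C_2\tau}\|u\|_E+e^{-c_6\tau}\|u\|_\Omega\big),\qquad\tau\ge C_1\kappa.
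$$
If $\|u\|_E=0$, let $\tau\to\infty$. Otherwise take
$$
\tau=C_1\kappa+\frac1{C_2+c_6}\log\frac{\|u\|_\Omega}{\|u\|_E}.
$$
In both cases,
$$
\|u\|_V\le e^{C\kappa}\|u\|_E^{\vartheta_1}\|u\|_\Omega^{1-\vartheta_1},\qquad\vartheta_1=\frac{c_6}{C_2+c_6}.
$$
Combining this with \eqref{small} for $E$, we obtain \eqref{small} for $V$.
\end{proof}

\begin{lemma}\label{Lip}
If a connected component $O$ of $\Omega\cap\rho^{-1}(\cJ)$ meets $\cG$, then $O\subset\cG$.
\end{lemma}

\begin{proof}
Let $B_r(y)\Subset O$ be a coordinate ball with center $y\in\cG$. The set of $s\in(0,r)$ with $\partial B_s(y)\subset\cG$ is open and contains all small $s$. It is closed in $(0,r)$ by Lemma \ref{Shell}, applied with $t=|x-y|-s$ and $\gamma_1=1$. Hence $B_r(y)\subset\cG$. It follows that $\cG\cap O$ is both open and closed in $O$.
\end{proof}

\begin{lemma}\label{All}
If $\omega$ is admissible, then $\|u\|_\Omega\le e^{C\kappa}\|u\|_\omega$ for all $\kappa\ge1$ and $u\in\cH_\kappa$.
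\end{lemma}

\begin{proof}
It suffices to show that $\cG=\overline\Omega$, since \eqref{small} then holds with $V=\overline\Omega$. We prove that
$$
\cG^*=\{x\in\overline\Omega:\Gamma(x)\subset\cG\}
$$
is nonempty, open, and closed.

It is nonempty by Definition \ref{D2} $(i)$ and Lemma \ref{Lip}.

Let $x\in\cG^*$ and $x_n\to x$. Any Hausdorff limit of a subsequence of $\Gamma(x_n)$ is a connected set containing $x$ on which $\rho$ is constant. It therefore lies in $\Gamma(x)\subset\cG$. Hence $\Gamma(x_n)\subset\cG$ for large $n$, and $\cG^*$ is open.

Now let $x_n\in\cG^*$ and $x_n\to x$. There are two cases.
\begin{enumerate}[i.]
\item $\Gamma(x)$ contains a critical point of $\rho$. Then $\Gamma(x)\subset\Omega$. If $\rho(x)\notin\cJ$, then $\Gamma(x)\subset\omega\subset\cG$. If $\rho(x)\in\cJ$, then the component of $\Omega\cap\rho^{-1}(\cJ)$ containing $\Gamma(x)$ contains $x_n$ for large $n$, and Lemma \ref{Lip} applies.
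\item $\Gamma(x)$ contains no critical point. Then it is a compact hypersurface. The flow of a transversal vector field gives a tubular neighborhood, or a collar if $\Gamma(x)\subset\partial\Omega$, in which $t=\pm(\rho-\rho(x))$ is proper and each level set of $t$ is a single layer. For large $n$, the layers $\Gamma(x_n)$ are among these level sets, and Lemma \ref{Shell} applies.
\end{enumerate}
In both cases $x\in\cG^*$. Since $\overline\Omega$ is connected, $\cG^*=\overline\Omega$.
\end{proof}

\section{Proof of Theorems \ref{Spec} and \ref{Cont}}\label{S7}

\subsection{Proof of Theorem \ref{Spec}}
The usual method adds a variable $s$ and applies a Carleman estimate to $\partial_s^2+\cL$. That operator is not conformally layered in general. We apply Lemma \ref{All} to the sequence of all powers of $\cL$ instead. The exponent $2/3$ is the usual one for bounded potentials; compare \cite{Me}.

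The critical values of $\rho$ outside $\cJ$ form a compact set, so their preimage is a compact subset of $\omega$. Hence there is an admissible open set $\omega'\Subset\omega$. For $u\in E_\Lambda$, define
\begin{equation}\label{uj}
u_j=(2\Lambda)^{-j}\cL^ju,\qquad \mathbf u=(u_j)_{j\ge0}.
\end{equation}
Then $\|u_j\|_\Omega\le2^{-j}\|u\|_\Omega$, $\|\nabla u_j\|_\Omega\le C\sqrt\Lambda\,2^{-j}\|u\|_\Omega$, and $\cL u_j=2\Lambda u_{j+1}$. Thus $\mathbf u\in\cH_\kappa$ with $\kappa=(2\Lambda)^{2/3}$. Lemma \ref{All} for $\omega'$ gives
$$
\|u\|_\Omega\le e^{C_3\Lambda^{2/3}}\sum_{j\ge0}\|u_j\|_{\omega'}.
$$

Let $r\in(0,1]$ be the number from Lemma \ref{Pow} in the Appendix. Put $n=\lceil L\Lambda^{2/3}\rceil$ and $q=4n^2/(r^2\Lambda)$, where $L\ge13$ is to be chosen. Then $q\ge600$. Use Lemma \ref{Pow} for $j\le n$ and the bound $\|u_j\|_\Omega\le2^{-j}\|u\|_\Omega$ for $j>n$. We get
$$
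\|u\|_\Omega\le e^{C_3\Lambda^{2/3}}\Big((n+1)(81q)^n\|u\|_\omega+(n+2)2^{-n}\|u\|_\Omega\Big).
$$
Fix $L$ so large that $e^{C_3\Lambda^{2/3}}(n+2)2^{-n}\le1/2$ for all $\Lambda\ge2$, and absorb the last term. Since $n\le C\Lambda^{2/3}$ and $q\le C\Lambda^{1/3}$, the desired inequality follows. \qed

\subsection{Proof of Theorem \ref{Cont}}
We use the Lebeau--Robbiano strategy \cite{LR} in the direct form due to L.~Miller \cite{LM}. By duality, it suffices to prove that $v(s)=e^{s\cL}v_0$ satisfies
\begin{equation}\label{obs}
\|v(T)\|_\Omega^2\le e^{CT^{-\theta}}\int_0^T\|v(s)\|_\omega^2\,ds
\quad\text{for all }v_0\in L^2(\Omega).
\end{equation}

Let $p=\theta/(1+\theta)>2/3$. The constant in Theorem \ref{Spec} is at most $e^{C_4\Lambda^p}$. Let $0<h\le1$, and split $v(s)$ into its projections onto $E_\Lambda$ and $E_\Lambda^\perp$. For $s\in(h/2,h)$, we find that
$$
\|v(h)\|_\Omega\le\|v(s)\|_\Omega\le e^{C_4\Lambda^p}\big(\|v(s)\|_\omega+2e^{-\Lambda h/2}\|v_0\|_\Omega\big).
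$$
Squaring and averaging in $s$ gives
$$
\|v(h)\|_\Omega^2\le e^{2C_4\Lambda^p}\Big(\frac4h\int_0^h\|v\|_\omega^2\,ds+8e^{-\Lambda h}\|v_0\|_\Omega^2\Big).
$$
Take $\Lambda=(L/h)^{1+\theta}$ and $C_5=2C_4L^\theta+4$, where $L\ge2$ is so large that $L^{1+\theta}\ge2^\theta C_5$. Since $4/h\le e^{4h^{-\theta}}$ and $8\le e^{4h^{-\theta}}$, we obtain
$$
e^{-C_5h^{-\theta}}\|v(h)\|_\Omega^2-e^{-C_5(h/2)^{-\theta}}\|v_0\|_\Omega^2\le\int_0^h\|v\|_\omega^2\,ds.
$$
Apply this on the time intervals $(h_j,2h_j)$, where $h_j=2^{-j}T$ and $j\ge1$. The left-hand sides telescope, and summing them yields \eqref{obs}. \qed

\section{Appendix}

It remains to bound the functions \eqref{uj} locally in terms of $u$. The argument requires no regularity of the coefficients.

\begin{lemma}\label{Pow}
Let $\omega'\Subset\omega$. There is $r\in(0,1]$, independent of $\gamma\in\cA$, with the following property. If $u\in E_\Lambda$, $n$ is a positive integer, and $q:=4n^2/(r^2\Lambda)\ge600$, then
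$$
\|u_j\|_{\omega'}\le(81q)^n\|u\|_\omega+2^{-n}\|u\|_\Omega,\qquad 0\le j\le n.
$$
\end{lemma}

\begin{proof}
The operator $\cos(s\sqrt{-\cL})$ is a contraction on $L^2(\Omega)$. By the standard energy argument for the wave equation, it enlarges supports by a distance of at most $|s|\sup|\gamma(\rho)B|^{1/2}$. Hence, if $r$ is small and $|s|\le1$, the function $\cos(rs\sqrt{-\cL})(1_{\Omega\setminus\omega}u)$ vanishes in $\omega'$. It follows that
$$
\|\cos(rs\sqrt{-\cL})u\|_{\omega'}\le\|u\|_\omega,\qquad s\in[-1,1].
$$
Consider the Taylor polynomial
$$
P(s)=\sum_{j<2n}\frac{(rs)^{2j}}{(2j)!}\,\cL^ju.
$$
By the spectral theorem and the inequality $(4n)!\ge(4n/e)^{4n}$, for $s\in[-1,1]$ we have
$$
\|P(s)\|_{\omega'}\le\|u\|_\omega+\frac{(r^2\Lambda)^{2n}}{(4n)!}\|u\|_\Omega
\le\|u\|_\omega+\Big(\frac{e^2}{4q}\Big)^{2n}\|u\|_\Omega.
$$
By Bernstein's inequality, a polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^k$ on the complex unit circle. Its coefficients are therefore at most $3^k$ in modulus. Apply this to the inner products of $P$ with unit vectors in $L^2(\omega')$. For $j\le n$ we have $(2j)!\,(r^2\Lambda)^{-j}\le q^n$, and so
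$$
\|u_j\|_{\omega'}\le(81q)^n\Big(\|u\|_\omega+\Big(\frac{e^2}{4q}\Big)^{2n}\|u\|_\Omega\Big).
$$
Since $81e^4/(16q)\le1/2$, this is the asserted bound.
\end{proof}

\end{document}
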